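\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algebras}[theorem]{The two convolution algebras}
\newtheorem{facts}[theorem]{Quoted results}
\newtheorem{walk}[theorem]{The Euclidean walk}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\a{\mathfrak a}\def\p{\mathfrak p}\def\g{\mathfrak g}
\def\F{\mathcal F}\def\A{\mathcal A}\def\T{\mathcal T}
\def\cc{\mathbf c}\def\phi{\varphi}\def\eps{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\def\Re{\operatorname{Re}}\def\conv{\operatorname{conv}}

\begin{document}

\title[Biinvariant random walks and Euclidean counterparts]{Biinvariant random walks on real semisimple Lie groups and the existence of Euclidean counterparts}
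\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex semisimple Lie group $G$, R\"osler and Voit identified the Banach algebra of bounded $K$-biinvariant measures on $G$ isometrically with an algebra of exponentially weighted measures on the Euclidean space $\p$. We determine the real semisimple groups to which this extends. The two algebras are isomorphic if and only if every noncompact simple factor is complex or of real rank one. An isometric embedding into the measure algebra of some locally compact abelian group exists if and only if every such factor is complex. The probabilistic consequences hold for all real groups: the radial part of any biinvariant random walk stays at bounded distance from a Euclidean random walk, with a universal exponential tail bound.
\end{abstract}

\subjclass[2020]{Primary 43A10; Secondary 43A62, 43A90, 60B15, 22E46}
\maketitle

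\section{Introduction}

Klyachko \cite{Kl} showed that the singular spectra of products in $SL(d,\C)$ obey the same constraints as the spectra of sums of Hermitian matrices. R\"osler and Voit \cite{RV} traced this back to an isomorphism of convolution algebras. Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, $\g=\mathfrak k\oplus\p$ the Cartan decomposition, and $\rho$ the half sum of the positive roots with multiplicities. Let $M_b(G\|K)$ be the Banach algebra of bounded $K$-biinvariant measures on $G$. Let $M_b^{\rho,K}(\p)$ be the norm closure in $M_b(\p)$ of the algebra
\[
\{e^{\la\rho,\,\cdot\,\ra}\mu:\ \mu\text{ a compactly supported $K$-invariant measure on }\p\}.
\]
The main result of \cite{RV} states that for \emph{complex} $G$ these two algebras are isomorphic by an isometry which preserves probability measures; see also \cite{AMW,RV2}. It yields a Marcinkiewicz--Zygmund law for biinvariant random walks on such groups.

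Both algebras are defined for real $G$ as well, and part of the picture is known to persist. Klyachko's theorem, which concerns the supports of the two convolutions, holds for every real $G$ by work of Alekseev, Meinrenken and Woodward \cite{AMW}, Kapovich, Leeb and Millson \cite{KLM}, and Evens and Lu \cite{EL}. Rouvi\`ere \cite{Ro} expresses the convolution on $G/K$ locally as a twisted convolution on $\p$. In rank one, transmutation operators between the two theories are classical \cite{Vo,Tr,Ko}. We know of no earlier result which decides, for real $G$, whether the Banach algebras are isomorphic. The purpose of this paper is to settle this question and its isometric version.

\begin{theorem}\label{main}
Let $G$ be a connected noncompact semisimple Lie group with finite center.
\begin{enumerate}
\item[\rm(a)] The algebras $M_b(G\|K)$ and $M_b^{\rho,K}(\p)$ are isomorphic if and only if every noncompact simple ideal of $\g$ is complex or has real rank one. In this case there is a bicontinuous isomorphism which preserves spherical transforms, and hence total mass.
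\item[\rm(b)] There is an isometric algebra homomorphism from $M_b(G\|K)$, or merely from $L^1(G\|K)$, into $M_b(V)$ for some locally compact abelian group $V$ if and only if every noncompact simple ideal of $\g$ is complex.
\end{enumerate}
\end{theorem}

Thus the isomorphism of \cite{RV} extends to $SO_0(n,1)$, $SU(n,1)$, $Sp(n,1)$ and $F_{4(-20)}$, and to no other real simple groups. For $SL(d,\R)$ and $SL(d,\mathbb H)$ it exists only when $d=2$, and it is never isometric. The proof has four steps.
\begin{enumerate}
\item[(1)] In rank one, the difference of the two spherical functions gains one derivative, uniformly in the space variable. Plancherel's theorem and a support argument of the kind used by Anker \cite{An} turn this into a total variation bound.
\item[(2)] In any rank, an isomorphism must act on the spectral parameter by an orthogonal map. This is a rigidity statement in the spirit of Beurling and Helson \cite{BH}.
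\item[(3)] Moving to infinity along a wall of the Weyl chamber then exhibits a quotient of $c$-functions as the transform of a bounded measure. In higher rank this quotient oscillates too fast near a curved cone, unless the group is complex.
\item[(4)] An isometric embedding sends the heat semigroup of $G/K$ to a Gaussian semigroup on $V$. The first heat coefficient of $G/K$ is then constant, and this forces all root multiplicities to equal $2$.
\end{enumerate}
One question is left open. In the cases excluded by (a), we do not decide whether $M_b(G\|K)$ is non-isometrically isomorphic to some other closed subalgebra of an algebra $M_b(V)$.

Section 2 introduces the two hypergroups involved and determines their Gelfand spaces. Section 3 contains step (1), Section 4 steps (2) and (3), and Section 5 step (4). In Section 6 we extend the strong law of \cite{RV}, together with its converse, to all real groups.

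\section{Two hypergroups on the Weyl chamber}

\begin{notation}
Our general reference is \cite{H1}. Compact ideals of $\g$ play no role and are discarded. The scalar product on $\p$ is a positive multiple of the Killing form on each simple ideal. The algebras do not depend on these multiples.

Let $\a\subset\p$ be maximal abelian, with Weyl group $W$, open chamber $\a_+$, positive roots $\Sigma^+$ and multiplicities $m_\alpha$. Let $\Sigma_0^+$ be the set of indivisible positive roots, and put
\[
n_\alpha=m_\alpha+m_{2\alpha},\qquad \lambda_\alpha=\la\lambda,\alpha\ra/\la\alpha,\alpha\ra\qquad(\alpha\in\Sigma_0^+,\ \lambda\in\a_\C).
\]
Scalar products are extended bilinearly. By the classification \cite[Ch.~X]{H2}, a simple ideal is complex if and only if $m_\alpha=2$ and $m_{2\alpha}=0$ for all its indivisible roots.

We write $C=\overline{\a_+}$, and $C'$ for the closed cone spanned by $\Sigma^+$. The maps $q:G\to C$ and $H:G\to\a$ are defined by $g\in Ke^{q(g)}K$ and $g\in\kappa(g)e^{H(g)}N$ with $\kappa(g)\in K$. For $x\in C$ and $k\in K$, Kostant's theorem says that $H(e^xk)$ and the projection of $k.x$ to $\a$ lie in $\conv(Wx)\subset x-C'$. For a measure $F$ on $\a$ we put $\widehat F(\lambda)=\int e^{\la\lambda,s\ra}dF(s)$. The letter $M$ denotes varying constants.
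\end{notation}

\begin{algebras}\label{alg}
For $\lambda\in\a_\C$ and $x\in\a$ let
\[
\phi_\lambda(x)=\int_Ke^{\la\lambda-\rho,H(e^xk)\ra}dk,\qquad
\psi_\lambda(x)=\int_Ke^{\la\lambda,k.x\ra}dk,\qquad
\chi_\lambda=\psi_\lambda/\psi_\rho .
\]
Our $\lambda$ is the $i\lambda$ of \cite{RV}. Let $(C,\bullet)$ be the double coset hypergroup $G/\!/K$. Let $(C,\circ)$ be the deformation of the orbit hypergroup $\p^K$ by the positive semicharacter $\psi_\rho$. The continuous multiplicative functions of these hypergroups are the $\phi_\lambda$ and the $\chi_\lambda$, respectively. Radial projection identifies $M_b(G\|K)$ isometrically with $\A_\bullet=(M_b(C),\bullet)$. By \cite[Prop.~2.8]{RV}, it identifies $M_b^{\rho,K}(\p)$ isometrically with $\A_\circ=(M_b(C),\circ)$. Both hypergroups are direct products over the simple ideals. For complex $G$ one has $\phi_\lambda=\chi_\lambda$ and $\bullet=\circ$, which is the theorem of \cite{RV}.

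As functions of $\lambda$, both $\phi_\lambda(x)$ and $\chi_\lambda(x)$ have the form $\widehat F(\lambda)$, where $F$ is a positive $W$-invariant measure on $\conv(Wx)$ with $\widehat F(\rho)=1$. So they are bounded by $1$ on the tube
\[
\T=P+i\a,\qquad P=\conv(W\rho).
\]
The transforms $\F_\bullet\mu(\lambda)=\int\phi_\lambda\,d\mu$ and $\F_\circ\mu(\lambda)=\int\chi_\lambda\,d\mu$, $\lambda\in\T$, are multiplicative and injective. In particular both algebras are semisimple.
\end{algebras}

\begin{facts}\hfill
\begin{enumerate}
\item[(F1)] \emph{Paley--Wiener theorem} (\cite[Thm.~IV.7.1]{H1}, \cite[Sections 4 and 6]{dJ}). In either hypergroup, the transforms of invariant test functions supported in the ball of radius $R$ are exactly the $\widehat F$ with $F$ a $W$-invariant test function supported in that ball. For $\circ$, the ball may be replaced by $\conv(Wx)$. By mollifying it follows that if $\F_\circ\nu=\widehat F$ for a measure $F$ on $\conv(Wx)$, then $\nu$ is carried by $\conv(Wx)$.
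\item[(F2)] \emph{Ragozin's theorem} \cite{Ra}, applied to $G/K$ and to $\p$. If $\g$ is simple, then in either hypergroup a product of $\dim\p$ point measures $\delta_x$ with $x\neq0$ is absolutely continuous.
\item[(F3)] \cite[Ch.~1]{Ru1}. Fourier--Stieltjes transforms on $\R^n$ are uniformly continuous. A continuous pointwise limit of Fourier--Stieltjes transforms of uniformly bounded measures is again a Fourier--Stieltjes transform.
\end{enumerate}
\end{facts}

We need the behaviour of the multiplicative functions at infinity, including singular directions. For $\alpha\in\Sigma_0^+$ let
\[
c_\alpha(u)=\frac{\Gamma(\frac u2)\,\Gamma(\frac u2+\frac12)}{\Gamma(\frac u2+\frac{m_\alpha}4+\frac12)\,\Gamma(\frac u2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)} .
\]
This function has no zeros in $\Re u>0$. By Stirling's formula, $u^{n_\alpha/2}c_\alpha(u)$ has a nonzero limit as $u\to\infty$ in this half plane. Moreover,
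\begin{equation}\label{const}
u^{n_\alpha/2}c_\alpha(u)\text{ is constant only if } m_\alpha=2,\ m_{2\alpha}=0 .
\end{equation}
Indeed, the simple pole at $0$ forces $n_\alpha=2$, and for $m_\alpha=m_{2\alpha}=1$ there is a second pole at $-1$.

For $z\in C$ let $K_z$ be the stabilizer of $z$ in $K$, and put
\[
\cc_z(\lambda)=\prod\frac{c_\alpha(\lambda_\alpha)}{c_\alpha(\rho_\alpha)},\qquad
\cc^0_z(\lambda)=\prod\Bigl(\frac{\rho_\alpha}{\lambda_\alpha}\Bigr)^{n_\alpha/2},\qquad
\psi^z_\lambda(y)=\int_{K_z}e^{\la\lambda,k.y\ra}dk .
\]
The products run over all $\alpha\in\Sigma_0^+$ with $\la\alpha,z\ra>0$. For regular $z$, the function $\cc_z=\cc$ is Harish-Chandra's $c$-function. The following facts are standard, and we include the short proofs.

\begin{lemma}\label{asym}
Let $z\in C$ and $t\to\infty$.
\begin{enumerate}
\item[\rm(i)] $e^{-t\la\lambda-\rho,z\ra}\phi_\lambda(tz)\to\cc_z(\lambda)$, locally uniformly for $\Re\lambda\in\a_+$.
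\item[\rm(ii)] For $\lambda\in\a_+$, locally uniformly in $y\in\a$,
\[
e^{-t\la\lambda-\rho,z\ra}\chi_\lambda(tz+y)\to\cc_z^0(\lambda)\,\psi_\lambda^z(y)/\psi_\rho^z(y).
\]
\item[\rm(iii)] For $x\in C$ and $0<\eps<1$ we have $e^{\eps\la\rho,x\ra}\phi_{(1-\eps)\rho}(x)\le\cc((1-\eps)\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Ch.~IV, \S6]{H1}, for $x\in C$,
\[
e^{-\la\lambda-\rho,x\ra}\phi_\lambda(x)=\int_{\bar N}e^{\la\lambda-\rho,H(e^x\bar ne^{-x})\ra}e^{-\la\lambda+\rho,H(\bar n)\ra}d\bar n ,
\]
and both $H(e^x\bar ne^{-x})$ and $H(\bar n)-H(e^x\bar ne^{-x})$ lie in $C'$. This gives (iii). It also gives the integrable majorant $e^{-(1+\delta)\la\rho,H(\bar n)\ra}$ whenever $0<\delta<1$ and $\Re\lambda-\delta\rho\in\a_+$.

For (i), write $\bar n=\bar n_1\bar n_2$. Here $\bar n_2$ centralizes $z$, and $\bar n_1$ lies in the normal subgroup $\bar N_z$ belonging to the roots which do not vanish on $z$. Then $e^{tz}\bar ne^{-tz}\to\bar n_2$. With $k=\kappa(\bar n_2)\in K_z$ we have $H(\bar n)=H(k^{-1}\bar n_1k)+H(\bar n_2)$, and conjugation by $k$ preserves $\bar N_z$ and its Haar measure. So the limit is a constant multiple of $\int_{\bar N_z}e^{-\la\lambda+\rho,H(\bar n_1)\ra}d\bar n_1$, and it equals $1$ at $\lambda=\rho$. By the Gindikin--Karpelevich formula it is $\cc_z(\lambda)$. Vitali's theorem gives local uniformity.

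For (ii), the function $k\mapsto\la\lambda,k.z\ra$ on $K/K_z$ has its unique maximum at the base point. Its Hessian there has the eigenvalues $-\la\alpha,\lambda\ra\la\alpha,z\ra$ with multiplicities $m_\alpha$. Now apply Laplace's method to $\psi_\lambda(tz+y)$ and to $\psi_\rho(tz+y)$.
\end{proof}

We mark objects belonging to the $j$-th simple ideal by an index $j$. Let $\Omega_j^+$ be the one-point compactification of $\T_j/W_j$. To its point $\infty$ we attach the function $1_{\{0\}}$ on $C_j$. Put $\Omega^+=\prod_j\Omega_j^+$. It contains $\Omega=\T/W$ as a dense open set.

\begin{lemma}\label{gelfand}
Both $\A_\bullet$ and $\A_\circ$ have the Gelfand space $\Omega^+$. A point of $\Omega^+$ acts by integration against the product of the functions attached to its coordinates.
\end{lemma}

\begin{proof}
By the Helgason--Johnson theorem \cite[Thm.~IV.8.1]{H1}, $\phi_\lambda$ is bounded only for $\lambda\in\T$. We first prove the same for $\chi_\lambda$.

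Let $\chi_\lambda$ be bounded and let $x\in C$. Choose a $W$-invariant test function $g$ supported in $P$ with $\widehat g(\lambda)\ne0$, and put $F_t=\sum_wg(\cdot-twx)$. By (F1), $\widehat F_t$ is the Laplace transform of a $K$-invariant test function $f_t$ on $\p$ supported in $K.\conv(W(tx+\rho))$. The $f_t$ are uniformly bounded by Fourier inversion. Hence
\[
\Bigl|\widehat g(\lambda)\sum_we^{t\la w\lambda,x\ra}\Bigr|=\Bigl|\int_\p f_t\psi_\lambda\Bigr|\le M(1+t)^{\dim\p}e^{t\la\rho,x\ra}.
\]
So $\la w\Re\lambda,x\ra\le\la\rho,x\ra$ for all $w\in W$ and $x\in C$, which means $\Re\lambda\in P$.

For a set $S$ of indices, let $\A_S$ consist of the measures carried by $\{x:\ x_j\ne0\Leftrightarrow j\in S\}$. By (F2), a product $\delta_{x_j}\delta_{y_j}$ in the $j$-th factor has no atom at $0$ unless $x_j=y_j=0$. Hence $\A_S\A_{S'}\subset\A_{S\cup S'}$, and every point of $\Omega^+$ defines a character.

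Conversely, for any character $\omega$ there is a largest $S$ with $\omega|_{\A_S}\neq0$. Put $C_S=\prod_{j\in S}C_j$. By (F2), $\omega$ does not vanish on the ideal $L^1(C_S)$ of $M_b(C_S)$. So on $M_b(C_S)$ it is given by a bounded continuous multiplicative function, and $\omega$ comes from a point of $\Omega^+$.

Finally, transforms of integrable functions vanish at infinity on $\T_j$, by (F1) and density. By (F2), the same holds for the transform of $\delta_{x_j}$ with $x_j\neq0$. So the bijection from $\Omega^+$ to the Gelfand space is continuous, and hence a homeomorphism.
\end{proof}

\section{Biinvariant measures on groups of real rank one}

Let $\g$ be simple of real rank one. We take $C=[0,\infty[$, with positive roots $1$ and possibly $2$, and put $m=m_1+m_2\ge1$. The Haar measures of the two hypergroups have the densities
\[
D_\bullet(x)=\sinh^mx\,\cosh^{m_2}x,\qquad D_\circ(x)=x^m\psi_\rho(x)^2 .
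\]
Both are comparable to $x^m$ for $x\le1$ and to $e^{2\rho x}$ for $x\ge1$. We write $D$ for either of them when constants do not matter. For an even measure $F$ on $\R$ put
\[
\|F\|_*^2=\int_\R|\widehat F(i\tau)|^2(1+|\tau|)^m\,d\tau .
\]

\begin{lemma}\label{L2}
Let $F$ be an even measure on $[-R,R]$ with $\|F\|_*<\infty$. Then, in either hypergroup, $\widehat F$ is the transform of a measure on $[0,R]$ of norm at most $M\,D(R)^{1/2}\|F\|_*$.
\end{lemma}

\begin{proof}
The Plancherel densities are constant multiples of $|\cc(i\tau)|^{-2}$ and $|\tau|^m$. Both are $O((1+|\tau|)^m)$. By (F1) and mollification, $\widehat F$ is the transform of $fD\,dx$, where $f$ is supported in $[0,R]$ and $\|f\|_{L^2(D)}\le M\|F\|_*$. Now use the Cauchy--Schwarz inequality and $\int_0^RD\le M\,D(R)$.
\end{proof}

\begin{lemma}\label{ode}
Put $v_\tau=D_\bullet^{1/2}\phi_{i\tau}$ and $v_\tau^0=D_\circ^{1/2}\chi_{i\tau}$. Uniformly in $x>0$,
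\[
|v_\tau(x)-v_\tau^0(x)|\le M\tau^{-m/2-1}\quad(\tau\ge1),\qquad
|v_\tau(x)|+|v^0_\tau(x)|\le M\tau^{-m}\quad(0<\tau\le1).
\]
\end{lemma}

\begin{proof}
The two functions solve $v''+\tau^2v=Uv$ and $v''+\tau^2v=U^0v$, respectively, where
\[
U(x)=\frac{m(m-2)}{4\sinh^2x}-\frac{m_2(m_2-2)}{4\cosh^2x},\qquad U^0(x)=\frac{m(m-2)}{4x^2}.
\]
Both are $x^{m/2}(1+O(x^2))$ at $0$. The difference $U-U^0$ is bounded and integrable on $]0,\infty[$. With $\nu=(m-1)/2$, the function $v^0_\tau(x)$ is a constant multiple of $\tau^{-m/2}\sqrt{\tau x}\,J_\nu(\tau x)$. Variation of constants gives
\[
v_\tau(x)=v^0_\tau(x)+\int_0^xG_\tau(x,y)\,(U-U^0)(y)\,v_\tau(y)\,dy,
\]
where
\[
G_\tau(x,y)=\tfrac\pi2\sqrt{xy}\,\bigl(Y_\nu(\tau x)J_\nu(\tau y)-J_\nu(\tau x)Y_\nu(\tau y)\bigr).
\]
Let $\omega(s)=\min(1,s)^{m/2}$. Then $|\sqrt sJ_\nu(s)|\le M\omega(s)$ and $|\sqrt sY_\nu(s)|\le M/\omega(s)$. So $|G_\tau(x,y)|\le M\tau^{-1}\omega(\tau x)/\omega(\tau y)$ for $y\le x$. Gronwall's inequality, applied to $|v_\tau(x)|/\omega(\tau x)$, gives the first estimate.

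Now let $\tau\le1$. We have $|v_\tau^0|\le M\tau^{-m/2}$. Moreover $|v_\tau(x)|\le M(1+x)$, because $|\phi_{i\tau}(x)|\le\phi_0(x)\le M(1+x)e^{-\rho x}$. For $x\geq1$,
\[
v_\tau(x)=v_\tau(1)\cos\tau(x-1)+v_\tau'(1)\frac{\sin\tau(x-1)}\tau+\int_1^x\frac{\sin\tau(x-y)}\tau\,U(y)v_\tau(y)\,dy .
\]
Since $U$ decays exponentially, $|v_\tau|\le M/\tau$.
\end{proof}

\begin{proposition}\label{rankone}
For each $x\ge0$ there are measures $\nu_x,\nu'_x$ on $[0,x+1]$ with
\[
\phi_\lambda(x)=\int\chi_\lambda\,d\nu_x,\qquad\chi_\lambda(x)=\int\phi_\lambda\,d\nu'_x\qquad(\lambda\in\C),
\]
and $\sup_x(\|\nu_x\|+\|\nu'_x\|)<\infty$.
\end{proposition}

\begin{proof}
Let $x>0$. By \ref{alg} there is an even measure $F_x$ on $[-x,x]$ with
\[
\widehat F_x(\lambda)=D_\bullet(x)^{1/2}\phi_\lambda(x)-D_\circ(x)^{1/2}\chi_\lambda(x),\qquad
\int e^{\rho|s|}d|F_x|(s)\le M\,D(x)^{1/2}.
\]
Since $D_\bullet$ and $D_\circ$ are comparable, it suffices to show the following: in either hypergroup, $\widehat F_x$ is the transform of a measure on $[0,x+1]$ of norm at most $M\,D(x)^{1/2}$.

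For $x\le1$, the first estimate of Lemma \ref{ode} gives $\|F_x\|_*\le M$. So Lemma \ref{L2} applies with $R=x$.

For $x\ge1$, fix an even test function $g$ on $[-1,1]$ with $1-\widehat g(i\tau)=O(|\tau|^m)$ at $\tau=0$. By Lemma \ref{ode}, $\|F_x-F_x*g\|_*\le M$. So Lemma \ref{L2} with $R=x+1$ handles $F_x-F_x*g$. The remaining part is
\[
F_x*g=\int g_s\,dF_x(s),\qquad g_s=\tfrac12\bigl(g(\cdot-s)+g(\cdot+s)\bigr).
\]
By Lemma \ref{L2}, $\widehat g_s$ is the transform of a measure on $[0,|s|+1]$ of norm at most $Me^{\rho|s|}$. Integrating against $F_x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a), sufficiency]
For $x\in C$ put $\nu_x=\bigotimes_j\nu_{x_j}$ and $\nu'_x=\bigotimes_j\nu'_{x_j}$. On the complex factors we take $\nu_{x_j}=\nu'_{x_j}=\delta_{x_j}$, and on the others the measures of Proposition \ref{rankone}. These measures are uniformly bounded, their supports are locally uniformly bounded, and their transforms are continuous in $x$. Hence they depend weakly continuously on $x$.

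So $\Theta\mu=\int\nu_x\,d\mu(x)$ and $\Theta'\mu=\int\nu'_x\,d\mu(x)$ define bounded operators with $\F_\circ\Theta=\F_\bullet$ and $\F_\bullet\Theta'=\F_\circ$. The transforms are injective and multiplicative, so $\Theta$ and $\Theta'$ are mutually inverse algebra isomorphisms. Evaluation at $\lambda=\rho$ shows that total mass is preserved.
\end{proof}

\section{Biinvariant measures on groups of higher rank}

We return to general $G$. We scale the scalar product so that all components $\rho_j$ of $\rho$ have the same length.

\begin{proposition}\label{rigid}
Every algebra isomorphism $\Theta:\A_\bullet\to\A_\circ$ is bounded. There is an orthogonal map $L$ of $\a$ with $LWL^{-1}=W$ and $L\rho=\rho$ such that
\begin{equation}\label{L}
\F_\circ(\Theta\delta_x)(\lambda)=\phi_{L\lambda}(x)\qquad(x\in C,\ \lambda\in\T).
\end{equation}
\end{proposition}

\begin{proof}
Boundedness is automatic, since the algebras are commutative and semisimple. By Lemma \ref{gelfand} there is a homeomorphism $\sigma$ of $\Omega^+$ with $\F_\circ(\Theta\mu)=(\F_\bullet\mu)\circ\sigma$.

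\emph{Step 1: Analytic maps.} Call a continuous map from a complex manifold into $\Omega^+$ analytic if all Gelfand transforms of the algebra in question are holomorphic along it. The maps $\sigma$ and $\sigma^{-1}$ interchange the analytic maps of the two algebras. A holomorphic map with values in $\T$ is analytic for both algebras, also when some coordinates are frozen at $\infty$.

Conversely, suppose that an analytic map takes the value $W\lambda$, where $\lambda\in\T$ has trivial stabilizer. Then it lifts locally to a holomorphic map with values in $\T$. Indeed, basic $W$-invariant polynomials $p$ are local coordinates at $\lambda$, and $p=p\,\widehat g/\widehat g$ is locally a quotient of two transforms by (F1).

\emph{Step 2: The edge is preserved.} Let $E=\rho+i\a\subset\Omega$. Its closure in $\Omega^+$ is $E^+=\prod_j\bigl((\rho_j+i\a_j)\cup\{\infty\}\bigr)$, and $E$ is open in $E^+$.

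A nonconstant analytic disc passes through every point outside $E^+$. For such a point has a finite coordinate $\lambda_j$ whose real part is not a vertex of $P_j$. So $\lambda_j+\zeta e\in\T_j$ for some $e\in\a_j\setminus\{0\}$ and all small $\zeta\in\C$.

No such disc passes through a point of $E$. For along a local lift $f$, the harmonic function $\Re\la\rho,f\ra$ attains its maximum $|\rho|^2$ at the center. It is therefore constant, so $\Re f\equiv\rho$ and $f$ is constant.

Hence $\sigma(E)\subset E^+$, and $\sigma(E^+)\subset E^+$ by continuity. The same holds for $\sigma^{-1}$. As $E$ is open and dense in $E^+$, there is $\lambda_0\in E$ with $\sigma(\lambda_0)\in E$.

Near $\lambda_0$, the map $\sigma$ lifts to a continuous map $\tilde\sigma$ into $\T$. This lift is holomorphic in the interior of $\T$ and has real part $\rho$ on $E$. By reflection and the edge-of-the-wedge theorem \cite{Ru2}, $\tilde\sigma$ extends holomorphically to a neighbourhood of $\lambda_0$. Thus $\tilde\sigma(\rho+i\xi)=\rho+is(\xi)$ with $s$ real analytic.

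\emph{Step 3: The map $s$ is affine.} Fix $\xi$ in the domain of $s$, and fix $x\in\a_+$. For each $y\in C$, the function $\eta\mapsto\chi_{\rho+i\eta}(y)$ is the Fourier transform of a probability measure. So
\[
\zeta\mapsto\F_\circ(\Theta\delta_{tx})\bigl(\rho+i\xi+it^{-1/2}\zeta\bigr)\,
e^{-it\la s(\xi)+t^{-1/2}s'(\xi)\zeta,\,x\ra}
\]
is the Fourier--Stieltjes transform of a measure of norm at most $\|\Theta\|$. For fixed $\zeta\in\a$ and large $t$, the first factor equals $\phi_{\rho+is(\xi+t^{-1/2}\zeta)}(tx)$. By Lemma \ref{asym}(i), the limit as $t\to\infty$ is
\[
\cc(\rho+is(\xi))\,\exp\bigl(\tfrac i2\la s''(\xi)(\zeta,\zeta),x\ra\bigr).
\]
This function of $\zeta$ is uniformly continuous by (F3), so the quadratic form vanishes. Hence $s''=0$.

\emph{Step 4: Conclusion.} By Step 3, $\tilde\sigma$ is the restriction of an invertible affine map $L$ of $\a_\C$ with real linear part and $L(E)=E$. By the identity theorem, \eqref{L} holds on all of $\T$. So $\lambda\mapsto\phi_{L\lambda}$ is $W$-invariant, and therefore $LWL^{-1}=W$.

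It follows that $L$ fixes the only $W$-fixed point $0$. So $L$ is real linear, and $L\rho=\rho$. It permutes the irreducible summands $\a_j$ and is conformal on each of them. By our normalization it is orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a), necessity]
Let $\Theta$ and $L$ be as in Proposition \ref{rigid}. We may assume $\dim\a\ge2$. The map $L$ permutes the reflections of $W$ and preserves $\a_+$. So there is a permutation $\alpha\mapsto\alpha'$ of $\Sigma_0^+$ with $(L\lambda)_{\alpha'}=\kappa_\alpha\lambda_\alpha$ and $\kappa_\alpha>0$. On the simple roots it is an automorphism of the Coxeter graph.

\emph{Step 1: The limit at infinity.} Fix $z\in C$ and put $\nu_t=\Theta\delta_{tLz}$. By \eqref{L} and (F1), $\nu_t$ is carried by $C\cap\conv(Wtz)$. Hence $\int\chi_\lambda\,d\nu_t=\phi_{L\lambda}(tLz)$ for all $\lambda\in\a_\C$. The translates of $\nu_t$ by $-tz$ have norm at most $\|\Theta\|$ and are carried by
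\[
Y=\{y\in-C':\ \la\alpha,y\ra\ge0\text{ for all }\alpha\in\Sigma^+\text{ with }\la\alpha,z\ra=0\}.
\]
Let $\nu$ be a vague limit of these translates along a sequence $t\to\infty$.

Let $\lambda\in\rho+\a_+$. For $x\in C$ we have $\chi_\lambda(x)\le e^{\la\lambda-\rho,x\ra}$, because $\la\lambda-\rho,k.x\ra\le\la\lambda-\rho,x\ra$. So for $y\in Y$ with $tz+y\in C$,
\[
e^{-t\la\lambda-\rho,z\ra}\chi_\lambda(tz+y)\le e^{\la\lambda-\rho,y\ra}\le e^{-\delta|y|},\qquad\delta=\delta(\lambda)>0 .
\]
This bound controls the mass which escapes to infinity. By Lemma \ref{asym}(ii), it also shows that $\psi^z_\lambda/\psi_\rho^z\le1/\cc_z^0(\lambda)$ on $Y$. Parts (i) and (ii) of that lemma now give
\begin{equation}\label{B}
\int_Y\frac{\psi^z_\lambda}{\psi^z_\rho}\,d\nu=\frac{\cc_{Lz}(L\lambda)}{\cc_z^0(\lambda)}
=M_z\prod_{\substack{\alpha\in\Sigma_0^+\\ \la\alpha,z\ra>0}}b_\alpha(\lambda_\alpha),\qquad
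b_\alpha(u)=u^{n_\alpha/2}c_{\alpha'}(\kappa_\alpha u),
\end{equation}
with a constant $M_z>0$. Both sides are holomorphic, so \eqref{B} holds whenever $\Re\lambda\in\rho+\a_+$. Fix a point $\lambda^*\in\rho+\a_+$.

\emph{Step 2: Regular directions.} Take $z\in\a_+$. The left side of \eqref{B} is bounded on $\lambda^*+i\a$. Given $\alpha\in\Sigma_0^+$, choose $\theta\in\alpha^\perp$ orthogonal to no other root in $\Sigma_0^+$. At $\lambda^*+iR\theta$, as $R\to\infty$, the modulus of the right side is of exact order $R^{k/2}$, where
\[
k=\sum_{\gamma\in\Sigma_0^+\setminus\{\alpha\}}(n_\gamma-n_{\gamma'})=n_{\alpha'}-n_\alpha .
\]
So $n_{\alpha'}\le n_\alpha$ for all $\alpha$. Since $\alpha\mapsto\alpha'$ is a permutation, equality holds throughout. Hence every $b_\alpha$ has a nonzero limit at infinity in the right half plane.

\emph{Step 3: Directions in a wall.} Let $\alpha,\beta$ be distinct simple roots with $\la\alpha,\beta\ra\ne0$. Choose $z\in C$ such that $\beta$ is the only simple root vanishing on $z$. Put
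\[
e=\beta/|\beta|,\qquad\mathfrak q=\R e\oplus\bigl(\p\cap(\g_{\beta}+\g_{-\beta}+\g_{2\beta}+\g_{-2\beta})\bigr).
\]
The group $K_z$ fixes $\beta^\perp\subset\a$ pointwise and is transitive on the spheres of $\mathfrak q$. Let $y\in\a$ and $Z=Z_1+Z_2\in\beta^\perp_\C\oplus\mathfrak q_\C$. Then $\int_{K_z}e^{\la Z,k.y\ra}dk$ depends only on $Z_1$ and $\la Z_2,Z_2\ra$.

Since $\dim\mathfrak q\ge2$, there is a unit vector $e'\in\mathfrak q$ orthogonal to $e$. Choose $\theta\in\alpha^\perp$ as in Step 2, scaled so that $\la\theta,e\ra=1$. For $R>0$ and $(s,\zeta)\in\R^2$ define
\[
u_R(s,\zeta)=\int_Y\frac1{\psi^z_\rho(y)}\int_{K_z}\exp\bigl\la\lambda^*+i(R\theta+sz+\sqrt R\,\zeta e'),\,k.y\bigr\ra\,dk\,d\nu(y).
\]
This is the Fourier--Stieltjes transform of a measure on $\R^2$ of norm at most $\|\nu\|/\cc_z^0(\lambda^*)$.

Let $\tau=\la\lambda^*,e\ra$, and let $\tau_R$ be the square root of $(\tau+iR)^2-R\zeta^2$ close to $\tau+iR$. The inner integral equals $\psi^z_{\lambda(R)}(y)$, where
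\[
\lambda(R)=\lambda^*+iR\theta+isz+(\tau_R-\tau-iR)\,e .
\]
Moreover, $\tau_R-\tau-iR\to i\zeta^2/2$ as $R\to\infty$. So for fixed $(s,\zeta)$ and large $R$, formula \eqref{B} applies at $\lambda(R)$. All its factors other than $b_\alpha$ tend to nonzero constants, by Step 2. Thus $u_R$ converges pointwise to a nonzero multiple of
\[
(s,\zeta)\mapsto b_\alpha\bigl(\lambda^*_\alpha+i(z_\alpha s+\tfrac12e_\alpha\zeta^2)\bigr),\qquad z_\alpha\ne0,\quad e_\alpha\ne0 .
\]
By (F3), this function is uniformly continuous on $\R^2$. But any two real numbers are the values of $z_\alpha s+\frac12e_\alpha\zeta^2$ at two arbitrarily close points with $\zeta$ large. So $b_\alpha$ is constant.

By \eqref{const}, $m_{\alpha'}=2$ and $m_{2\alpha'}=0$. Every simple root of an ideal of real rank at least two occurs as such an $\alpha'$, and every indivisible root is $W$-conjugate to a simple one. Hence all these ideals are complex.
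\end{proof}

\section{Isometric embeddings into abelian group algebras}

The ``if'' part of Theorem \ref{main}(b) is the theorem of \cite{RV}. For the converse, let $V$ be a locally compact abelian group and $T:L^1(G\|K)\to M_b(V)$ an isometric homomorphism. We regard biinvariant functions as functions on $C$, integrated against the Haar measure of $(C,\bullet)$. Let $d=\dim\p$, let $h_t>0$ be the heat kernel of the Laplacian $\Delta$ on $G/K$, and put $\mu_t=Th_t$.

\begin{lemma}\label{reduce}
After modifying $T$ and $V$, we may assume the following.
\begin{enumerate}
\item[\rm(i)] $T$ preserves probability measures.
\item[\rm(ii)] For each $\gamma\in\widehat V$ there is $\lambda(\gamma)\in\T$ with $\widehat{Tf}(\gamma)=\int f\phi_{\lambda(\gamma)}$ for all $f$. Moreover, $(\mu_t)$ is a continuous convolution semigroup.
\item[\rm(iii)] There is a Borel map $r:V\to C$ with $Tf=((f/h_1)\circ r)\cdot\mu_1$ for all $f$.
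\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f,g\ge0$. Then $\|Tf+Tg\|=\|Tf\|+\|Tg\|$, so $|T(f+g)|=|Tf|+|Tg|$. Also $|Tf*Tg|\le|Tf|*|Tg|$, and both sides have the same mass, so they are equal. If $fg=0$, then $\|Tf\pm Tg\|=\|Tf\|+\|Tg\|$, so $Tf\perp Tg$. Hence $f\mapsto|Tf|$ extends linearly from the positive cone to a positive homomorphism which preserves mass and disjointness. We replace $T$ by it.

(ii) The functional $f\mapsto\widehat{Tf}(\gamma)$ is either zero or a character. Let $\Gamma\subset\widehat V$ be the open set on which it is a character. On $\Gamma$ we have $\widehat\mu_t=e^{-t\Psi}$, where $\Psi(\gamma)=|\rho|^2-\la\lambda(\gamma),\lambda(\gamma)\ra$ is continuous. The function $1_\Gamma=\lim_{t\to0}\widehat\mu_t$ is positive definite, so $\Gamma$ is an open subgroup. All measures $Tf$ are invariant under its compact annihilator. We replace $V$ by the quotient.

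(iii) For a Borel set $A\subset C$, the measures $T(1_Ah_1)$ and $T(1_{C\setminus A}h_1)$ are mutually singular with sum $\mu_1$. So $T(1_Ah_1)=1_{A'}\mu_1$ for some Borel set $A'\subset V$. The map $A\mapsto A'$ is a $\sigma$-homomorphism into the measure algebra of $\mu_1$. As $C$ is a standard Borel space, it is induced by a Borel map $r$. The formula follows by linearity and density.
\end{proof}

In particular, the measures $\mu_t$ with $t>0$ are mutually equivalent.

\begin{lemma}\label{gauss}
The L\'evy measure of $(\mu_t)$ vanishes.
\end{lemma}

\begin{proof}
Otherwise let $\pi\neq0$ be its restriction to a compact set not containing $0$. Then $\mu_t=\mu_t'*\pi_t$ with probability measures $\mu'_t$ and $\pi_t=e^{-t\|\pi\|}\sum_nt^n\pi^{*n}/n!$. In particular,
\[
\mu'_t\ll\mu_t,\qquad\|\mu_t-\mu'_t\|\to0\ \ (t\to0),\qquad\mu_t\ge te^{-t\|\pi\|}\mu'_t*\pi .
\]
For $0\le f\in L^1(G\|K)$ we have $f*h_t\to f$ in norm. So $Tf*\mu'_t*\pi\to Tf*\pi$ in norm. Taking $f=h_1$ shows that $\mu_1*\pi\ll\mu_1$.

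Now take $f=1_Ah_1$, where $A,B\subset C$ are disjoint compact sets. Then
\[
te^{-t\|\pi\|}(Tf*\mu_t'*\pi)(r^{-1}B)\le(Tf*\mu_t)(r^{-1}B)=\int_Bf*h_t=o(t).
\]
So $(Tf*\pi)(r^{-1}B)=0$. Letting $A$ and $B$ run through a countable family, we get $r(v+w)=r(v)$ for $\mu_1\otimes\pi$-almost all $(v,w)$. Since $\mu_1*\pi\ll\mu_1$, this can be iterated. It therefore holds $\mu_1'\otimes\pi_1$-almost everywhere.

Consequently $T(1_Ah_1)=(1_{r^{-1}A}\,\mu_1')*\pi_1$ for every Borel set $A$. Taking Fourier transforms gives
\[
\Bigl|\int_Ah_1\phi_{\lambda(\gamma)}\Bigr|\le|\widehat\pi_1(\gamma)|\int_Ah_1\qquad(\gamma\in\widehat V).
\]
Let $A$ shrink to $\{0\}$. As $\phi_{\lambda(\gamma)}(0)=1$, we obtain $|\widehat\pi_1|\equiv1$. This means $\Re\widehat\pi\equiv\|\pi\|$. So $\pi$ is concentrated at $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b), necessity]
By Lemma \ref{gauss} and \cite[\S18]{BF}, $\Psi=Q+i\ell$. Here $Q\geq0$ is a continuous quadratic form on $\widehat V$, and $\ell:\widehat V\to\R$ is a continuous homomorphism.

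\emph{Step 1: Reduction to finite dimension.} The Li--Yau inequality \cite{LY} gives $h_t\le Mt^{-d}h_1$ for $t\le1$. Hence $\mu_t\le Mt^{-d}\mu_1$. Suppose that $\gamma_1,\dots,\gamma_n\in\widehat V$ have a nonsingular Gram matrix with respect to $Q$. They map $\mu_t$ to a nondegenerate wrapped Gaussian on the $n$-torus, whose maximal density is of order $t^{-n/2}$. So $n\le2d$.

Taking $n$ maximal, we get $Q(\gamma)=|\iota(\gamma)|^2$, where $\iota:\widehat V\to\R^n$ is a continuous homomorphism whose image spans $\R^n$. Let $X\subset\R^{n+1}$ be the span of the image of $(\iota,\ell)$. The dual homomorphism $j:X\to V$ has a discrete kernel $\Lambda$. We have $\mu_t=j(N_t)$ for a Gaussian semigroup $(N_t)$ on $X$ whose covariance has rank $n$.

If $\dim X=n+1$, the $N_t$ would be carried by distinct parallel hyperplanes. As $\Lambda$ is countable, $\mu_t$ would then be singular to $\mu_1$ for all but countably many $t$, which is impossible. So we may take $X=\R^n$. Then $\mu_t$ is the image, under an injective map, of the measure on $\R^n/\Lambda$ with density
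\[
g_t(v)=(4\pi t)^{-n/2}\sum_{l\in\Lambda}e^{-|v+l-2tb|^2/4t},\qquad\text{for some }b\in\R^n.
\]

\emph{Step 2: Heat coefficients.} By Lemma \ref{reduce}(iii) and continuity in $t$, almost every $v$ satisfies
\[
\frac{h_t(x)}{h_1(x)}=\frac{g_t(v)}{g_1(v)}\qquad\text{for all }t>0,\quad\text{where }x=r(j(v)).
\]
For almost every class in $\R^n/\Lambda$ there is a unique representative $v$ of smallest norm. For it,
\[
g_t(v)=(4\pi t)^{-n/2}e^{\la v,b\ra}e^{-|v|^2/4t}\bigl(1-|b|^2t+O(t^2)\bigr)\qquad(t\to0).
\]
On the other hand, for $x$ near $0$ the Minakshisundaram--Pleijel expansion \cite{BGM} reads
\[
h_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}u(x)\Bigl(1+t\int_0^1w(sx)\,ds+O(t^2)\Bigr),
\]
where
\[
u(x)=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{\la\alpha,x\ra}{\sinh\la\alpha,x\ra}\Bigr)^{m_\alpha/2},\qquad w=\frac{\Delta u}u .
\]
The image $r(\mu_1)$ has the positive density $h_1$. So comparison of the two expansions gives $\int_0^1w(sx)\,ds=-|b|^2$ for all $x$ near $0$. Hence the analytic function $w$ is constant.

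\emph{Step 3: Multiplicities.} The formula for the radial part of $\Delta$ \cite[Part I, Thm.~2.1.1]{HS} and its flat limit give
\[
w(x)=-|\rho|^2+\frac14\sum_{\alpha\in\Sigma^+}m_\alpha(m_\alpha+2m_{2\alpha}-2)\,|\alpha|^2\Bigl(\frac1{\la\alpha,x\ra^2}-\frac1{\sinh^2\la\alpha,x\ra}\Bigr).
\]
If $2\alpha$ is not a root, the absence of a pole along $\la\alpha,x\ra=i\pi$ forces $m_\alpha=2$. If $2\alpha$ were a root, its term would therefore vanish. The term of $\alpha$ would then have the coefficient $m_\alpha(m_\alpha+2)\neq0$ and a pole which nothing cancels. So the root system is reduced and all multiplicities equal $2$. Thus every simple ideal is complex.
\end{proof}

\section{Limit theorems for biinvariant random walks}

In \cite{RV}, the isometric isomorphism realizes the radial part of a biinvariant random walk as a function of a Euclidean random walk. By Theorem \ref{main}(b), no such isometry is available for other groups. For limit theorems a bounded error does no harm, and with this error the comparison holds for every $G$.

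\begin{walk}
Let $Z_1,Z_2,\dots$ be independent $G$-valued random variables with arbitrary $K$-biinvariant distributions, and let $S_n=Z_1\cdots Z_n$. Put $g^*=\vartheta(g)^{-1}$, where $\vartheta$ is the Cartan involution. Then $q(g^*)=q(g)$, and $Z_n^*$ has the same distribution as $Z_n$. Define
\[
T_n=H(S_n^*),\qquad\text{so that}\qquad T_n-T_{n-1}=H\bigl(Z_n^*\,\kappa(S_{n-1}^*)\bigr).
\]
By biinvariance, $(T_n)$ is a random walk on $\a$ with independent increments distributed like $H(Z_n)$. Moreover, $q(S_n)-T_n\in C'$, and on $C'$ the functional $\la\rho,\cdot\ra$ is comparable to the norm.
\end{walk}

The walk $(T_n)$ is classical. So is its comparison with $q(S_n)$ for identically distributed steps under moment conditions; see \cite{BL,BQ}, and \cite{CDJ} for Marcinkiewicz--Zygmund laws. The next estimate needs neither assumption. Its proof follows Ottaviani's maximal inequality.

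\begin{theorem}\label{coupling}
For all $0<\eps<1$ and $s\ge0$,
\[
\mathbb P\Bigl(\sup_n\,\la\rho,q(S_n)-T_n\ra>s\Bigr)\le\cc((1-\eps)\rho)^2\,e^{-\eps s}.
\]
No bound of the form $Me^{-\eps s}$ with $\eps>1$ holds uniformly for all biinvariant walks.
\end{theorem}

\begin{proof}
Put $D(g)=\la\rho,q(g)-H(g)\ra\ge0$ and $M_\eps=\cc((1-\eps)\rho)$. For $x\in C$,
\begin{equation}\label{mom}
\int_Ke^{\eps D(e^xk)}dk=e^{\eps\la\rho,x\ra}\phi_{(1-\eps)\rho}(x)\le M_\eps
\end{equation}
by Lemma \ref{asym}(iii). So every biinvariant random variable $Y$ satisfies $\mathbb E\,e^{\eps D(Y)}\le M_\eps$. By Jensen's inequality, $\mathbb E\,e^{-\eps D(Y)}\ge1/M_\eps$.

Let $y\in G$ and $g=k_1e^xk_2$ with $x\in C$. Then
\[
\la\rho,q(yg)\ra\ge\la\rho,H(yk_1e^x)\ra=\la\rho,H(yk_1)+x\ra,
\qquad
\la\rho,H(yg)\ra\le\la\rho,q(y)+H(g)\ra .
\]
Hence $D(yg)\ge D(g)-D(yk_1)$.

Let $\tau$ be the first $n$ with $D(S_n^*)>s$. For $n<N$, apply the last inequality with $g=S_n^*$ and $y=Z_N^*\cdots Z_{n+1}^*$, choosing $k_1$ as a measurable function of $g$. The variable $yk_1$ is biinvariant and independent of $Z_1,\dots,Z_n$. Therefore
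\[
\mathbb E\bigl(e^{\eps D(S_N^*)};\ \tau=n\bigr)\ge e^{\eps s}\,\mathbb P(\tau=n)/M_\eps ,
\]
and this is trivially true for $n=N$ as well. Summing over $n\le N$ gives $\mathbb P(\tau\le N)\le M_\eps^2e^{-\eps s}$. Now let $N\to\infty$.

Finally, as $x\to\infty$ along a regular ray, the left side of \eqref{mom} tends to $M_\eps$ by Lemma \ref{asym}(i). Since $M_\eps\to\infty$ as $\eps\uparrow1$, no uniform tail bound with an exponent above $1$ can hold.
\end{proof}

\begin{corollary}\label{limit}
Let $G$ be any connected noncompact semisimple Lie group with finite center.
\begin{enumerate}
\item[\rm(i)] Let $a_n\to\infty$ and $b_n\in\a$. Then $(q(S_n)-b_n)/a_n$ converges almost surely, in probability or in distribution if and only if $(T_n-b_n)/a_n$ converges in the same sense. The limits agree.
\item[\rm(ii)] Let the $Z_n$ be identically distributed and let $0<r<2$. There is $c\in\a$ with $n^{-1/r}(q(S_n)-nc)\to0$ almost surely if and only if $\mathbb E\,|q(Z_1)|^r<\infty$. In that case $c$ is arbitrary for $r<1$, while for $r\ge1$
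\[
c=\mathbb E\,m_1(q(Z_1)),\qquad m_1(x)=\int_KH(e^xk)\,dk .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{coupling}, $\sup_n|q(S_n)-T_n|$ is almost surely finite. This gives (i). By \eqref{mom}, $q(Z_1)-H(Z_1)$ has moments of all orders. So (ii) follows from (i) and the classical Marcinkiewicz--Zygmund theorem \cite[Thm.~5.2.2]{CT}.
\end{proof}

\begin{remark}
The function $m_1(x)$ is the gradient of $\lambda\mapsto\phi_\lambda(x)$ at $\lambda=\rho$. For complex $G$ it is the modified moment function of \cite{RV}, and the ``if'' part of Corollary \ref{limit}(ii) is then \cite[Thm.~4.5]{RV}.
\end{remark}

\end{document}
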